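# The best constant in a Rosenthal-type inequality is the norm of the Kruglov operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin and Sukochev proved that the best constant in the Rosenthal-type inequality for symmetric function spaces is equivalent to the norm of the Kruglov operator $K$. We give a short proof of their theorem, which shows that the two numbers are equal. A sum of independent random variables is compared with the image under $K$ of one explicit function, and the comparison reduces to the sign of a derivative. The estimates for $\ell_q$-norms and for mean zero summands follow, with explicit constants.

## 1. Introduction

Let $f_1,\dots,f_n$ be independent random variables on $[0,1]$ with Lebesgue measure $\lambda$, and let

$$F(s):=\sum_{k=1}^n f_k(s-k+1)\chi_{(k-1,k]}(s)\qquad(s>0)\tag{1}$$

be their disjoint sum. Given symmetric spaces $X\subseteq Y$ on $[0,1]$, we are concerned with the least constant $C$ for which

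$$\Big\|\sum_{k=1}^n f_k\Big\|_Y\le C\big(\|F^*\chi_{[0,1]}\|_X+\|F^*\chi_{(1,\infty)}\|_{L_1}\big)\tag{2}$$

holds for all such sequences in $X$. Here $F^*$ is the decreasing rearrangement of $|F|$. The last term vanishes when

$$\sum_{k=1}^n\lambda\{f_k\ne0\}\le1.\tag{3}$$

For $X=Y=L_p$, inequality (2) goes back to Rosenthal [16], and the order $p/\ln(p+1)$ of the constant was found by Johnson, Schechtman and Zinn [13]. Johnson and Schechtman [12] extended the inequality to spaces containing some $L_p$, $p<\infty$. Following work of Braverman [8], Astashkin and Sukochev [1] characterized its validity by the boundedness of the Kruglov operator $K$. Their main theorem in [3] states that, if $Y$ has the Fatou property, the least constant in (2) lies between $\|K\|_{X\to Y}$ and a universal multiple of it.

The proof in [3] starts from Prokhorov's inequality for symmetric summands. A chain of reductions gives the constant $134\|K\|_{X\to Y}$ under (3), and the general case is referred to the proof of [1, Theorem 6.1]. The shortest argument known to us is the later one of Astashkin, Sukochev and Zanin [4] and of Jiao, Sukochev, Xie and Zanin [11, Section 3], who present it for $\Phi$-moments. It settles the case (3) by three auxiliary results: a nonnegative $f$ is majorized by $Kf$, majorization is stable under independent sums, and $K$ takes disjoint functions to independent ones. In the general case each $f_k$ is cut at the height $F^*(1)$, the bounded parts receive a separate estimate, and the two bounds are added.

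The purpose of this paper is to give a proof that needs none of these steps and loses nothing in the constant. We leave the summands whole and spread the tail of $F^*$ evenly over $[0,1]$, setting

$$m:=\int_1^\infty F^*(s)\,ds,\qquad g(s):=F^*(s)+m\quad(0<s\le1).\tag{4}$$

Using only the definition of $K$, we show that

$$\sum_{k=1}^n|f_k|\prec\prec Kg,\tag{5}$$

where $\prec\prec$ is Hardy–Littlewood submajorization. Taking norms gives (2) with $C=\|K\|_{X\to Y}$.

The case $m=0$ of (5) is contained in [11, Section 3]. The domination of a nonnegative independent sum by its accompanying compound Poisson law is classical in risk theory [9], and comparisons between two compound Poisson laws can be found in [7]. Once $g$ has been chosen, (5) could also be assembled from results of that kind. Our direct proof switches one random variable on while another is switched off, which is a familiar device (compare [14]). What we add is the choice of $g$ and the resulting one-step argument. We have not found (5) for $m>0$, or the exact constant in (2) for general spaces, in the literature.

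Section 3 contains the whole proof of the main theorem. Section 4 derives the companion estimates of [3].

## 2. Preliminaries

### 2.1. Symmetric spaces and submajorization

We write $f^*(s)=\inf\{\tau\ge0:\lambda\{|f|>\tau\}\le s\}$, so that $f^*(s)>\tau$ exactly when $\lambda\{|f|>\tau\}>s$. By (1), every Borel function $\theta\ge0$ with $\theta(0)=0$ satisfies

$$\sum_{k=1}^n\mathbb E\,\theta(|f_k|)=\int_0^\infty\theta(F^*(s))\,ds.\tag{6}$$

A Banach function space $X$ on $[0,1]$ is *symmetric* if $h\in X$ and $f^*\le h^*$ imply $f\in X$ and $\|f\|_X\le\|h\|_X$. We normalize by $\|1\|_X=1$; then $X\subseteq L_1$ and $\|f\|_{L_1}\le\|f\|_X$. The norm of a random variable on any probability space is the norm of its rearrangement, and functions outside $X$ have norm $+\infty$.

A symmetric space $Y$ has the *Fatou property* if $0\le h_n\uparrow h$ implies $\|h_n\|_Y\uparrow\|h\|_Y$. In that case $\|\liminf h_n\|_Y\le\liminf\|h_n\|_Y$ for arbitrary $h_n\ge0$.

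The notation $f\prec\prec h$ means that $\int_0^sf^*\le\int_0^sh^*$ for $0<s\le1$. We shall use one textbook theorem, which is also used in [3] in its interpolation form: if $Y$ has the Fatou property, then

$$f\prec\prec h\quad\Longrightarrow\quad\|f\|_Y\le\|h\|_Y\tag{7}$$

(see [5, Chapter 2, Theorem 4.6] or [15, Proposition 2.a.8]).

Integrating $h^*\le\tau+(h^*-\tau)_+$ over $[0,s]$ gives $\int_0^sh^*\le s\tau+\mathbb E(|h|-\tau)_+$, with equality for $\tau=h^*(s)$. Hence

$$\mathbb E(|f|-\tau)_+\le\mathbb E(|h|-\tau)_+\ \text{ for all }\tau\ge0\quad\Longrightarrow\quad f\prec\prec h.\tag{8}$$

### 2.2. The Kruglov operator

Let $N$ be a Poisson variable with mean $1$, and let $\omega_1,\omega_2,\dots$ be uniformly distributed on $[0,1]$, all these variables being independent. The *Kruglov operator* [1] is given by

$$Kf:=\sum_{j=1}^Nf(\omega_j),\qquad f\in L_1[0,1].$$

In particular, $K1=N$. We abbreviate $\|K\|_{X\to Y}$ to $\|K\|$.

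## 3. The best constant and the norm of the Kruglov operator

The following is [3, Theorem 1], with the universal constant in its second part replaced by $1$.

**Theorem 1.** *Let $X\subseteq Y$ be symmetric spaces on $[0,1]$, and let $Y$ have the Fatou property.*

(i) *If (2) holds with a constant $C$ for all finite sequences of independent random variables in $X$ that satisfy (3), then $K$ maps $X$ into $Y$ and $\|K\|\le C$.*

(ii) *If $K$ is bounded from $X$ into $Y$, then all independent $f_1,\dots,f_n\in X$ satisfy*

$$\Big\|\sum_{k=1}^n|f_k|\Big\|_Y\le\|K\|\big(\|F^*\chi_{[0,1]}\|_X+\|F^*\chi_{(1,\infty)}\|_{L_1}\big).\tag{9}$$

*Thus the least constant in (2) equals $\|K\|$, whether or not (3) is imposed.*

The bracket in (9) is the quasi-norm of $F$ in the space $Z_X^1$ of [3], and it does not exceed the norm of that space.

In the next two statements, $f_1,\dots,f_n\in L_1[0,1]$ are independent, and $m$ and $g$ are given by (4).

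**Lemma 2.** *If $\theta:[0,\infty)\to[0,\infty)$ is convex and $\theta(0)=0$, then*

$$\sum_{k=1}^n\mathbb E\,\theta(|f_k|)\le\mathbb E\,\theta(g).$$

*Proof.* Let $c$ be the right derivative of $\theta$ at the point $F^*(1)$. The slopes of $\theta$ are at most $c$ to the left of this point and at least $c$ to the right. Therefore

$$\theta(F^*(s))\le cF^*(s)\quad(s>1),\qquad\theta(F^*(s))\le\theta(g(s))-cm\quad(0<s\le1).$$

Integrate and add. The terms $cm$ cancel, and (6) gives the assertion. $\square$

**Proposition 3.** *We have $\sum_{k=1}^n|f_k|\prec\prec Kg$.*

*Proof.* Replacing $f_k$ by $|f_k|$, we may assume that $f_k\ge0$. Fix $\tau\ge0$ and put $\varphi(x)=(x-\tau)_+$. For $0\le t\le1$, let

$$W:=\sum_{k=1}^n\varepsilon_kf_k+\sum_{j=1}^{\nu}g_j,\qquad u(t):=\mathbb E\,\varphi(W).$$

Here $\varepsilon_k$ equals $1$ with probability $t$ and $0$ otherwise, $\nu$ is a Poisson variable with mean $1-t$, and the $g_j$ are copies of $g$. All the variables $f_k,\varepsilon_k,g_j,\nu$ are independent. For $t=0$ the variable $W$ is distributed as $Kg$, and for $t=1$ it equals $\sum f_k$. By (8), it suffices to show that $u'\le0$.

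Conditioning on the $\varepsilon_k$ and on $\nu$, we obtain

$$u(t)=\sum_{\varepsilon\in\{0,1\}^n}\sum_{j\ge0}a(\varepsilon,j)\,p_j(t)\prod_{k=1}^nt^{\varepsilon_k}(1-t)^{1-\varepsilon_k},\qquad p_j(t)=e^{t-1}\frac{(1-t)^j}{j!}.$$

The numbers $a(\varepsilon,j)=\mathbb E\,\varphi(\sum_k\varepsilon_kf_k+g_1+\dots+g_j)$ do not depend on $t$ and are $O(j+1)$, so we may differentiate termwise. The $k$th factor of the product has derivative $1$ if $\varepsilon_k=1$ and $-1$ if $\varepsilon_k=0$. Also $p_j'=p_j-p_{j-1}$, where $p_{-1}=0$. With $W_k:=W-\varepsilon_kf_k$, the product rule gives

$$u'(t)=\sum_{k=1}^n\mathbb E\big[\varphi(W_k+f_k)-\varphi(W_k)\big]-\mathbb E\big[\varphi(W+g_{\nu+1})-\varphi(W)\big].\tag{10}$$

For this fixed $t$, define

$$\theta(y):=\mathbb E\big[\varphi(W+y)-\varphi(W)\big],\qquad y\ge0.$$

This function is nonnegative and convex, and $\theta(0)=0$. Since $g_{\nu+1}$ is a copy of $g$ independent of $W$, the last expectation in (10) equals $\mathbb E\,\theta(g)$.

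Since $W_k\le W$ and $\varphi$ is convex, $\mathbb E[\varphi(W_k+y)-\varphi(W_k)]\le\theta(y)$ for every $y\ge0$. As $f_k$ is independent of $W_k$, the $k$th summand in (10) is therefore at most $\mathbb E\,\theta(f_k)$. By Lemma 2,

$$u'(t)\le\sum_{k=1}^n\mathbb E\,\theta(f_k)-\mathbb E\,\theta(g)\le0.\qquad\square$$

*Proof of Theorem 1.* (ii) By Proposition 3 and (7),

$$\Big\|\sum_{k=1}^n|f_k|\Big\|_Y\le\|Kg\|_Y\le\|K\|\,\|g\|_X\le\|K\|\big(\|F^*\chi_{[0,1]}\|_X+m\big).$$

(i) As in [1, 3], we use the binomial approximation of the Poisson law. Let $h_1,h_2,\dots$ be independent copies of $f\in X$. Given $n$, form $f_1,\dots,f_n$ by keeping each of $h_1,\dots,h_n$ with probability $1/n$, independently, and replacing it by $0$ otherwise. Then (3) holds and $F^*=f^*$. Hence $H_n:=\sum_{k=1}^nf_k$ satisfies $\|H_n\|_Y\le C\|f\|_X$. Moreover,

$$\mathbb P\{|H_n|>\tau\}=\sum_{j=0}^n\binom nj\frac1{n^j}\Big(1-\frac1n\Big)^{n-j}\,\mathbb P\{|h_1+\dots+h_j|>\tau\}.$$

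The $j$th binomial weight tends to $1/(e\,j!)$, so $\liminf_n\mathbb P\{|H_n|>\tau\}\ge\mathbb P\{|Kf|>\tau\}$ for every $\tau\ge0$. Thus $(Kf)^*\le\liminf_nH_n^*$, and the Fatou property yields

$$\|Kf\|_Y\le\liminf_{n\to\infty}\|H_n\|_Y.\tag{11}$$

The right-hand side is at most $C\|f\|_X$. $\square$

**Remark 4.** Let $1\le p<\infty$. Minkowski's inequality, applied conditionally on $N$, gives $\|Kf\|_p\le\|N\|_p\|f\|_p$, with equality for $f=1$. So for $X=Y=L_p$ the least constant in (2) is exactly $\|N\|_p$, which has the order $p/\ln(p+1)$ found in [13]. For the role of Poisson moments in the classical form of Rosenthal's inequality, see [10].

## 4. Two consequences of the main theorem

Throughout this section, $X\subseteq Y$ are symmetric spaces, $Y$ has the Fatou property, and $a:=\|F^*\chi_{[0,1]}\|_X$.

We begin with the estimate of [3, Theorem 2], which was obtained there from Theorem 1 by interpolation of Calderón products. Hölder's inequality is enough. Let $\gamma\ge1$ be the norm of the inclusion $X\subseteq Y$. The proof in [3] takes $\gamma=1$, and the case $n=1$, $q=\infty$ shows that in general this factor cannot be omitted.

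**Theorem 5.** *If $K$ is bounded from $X$ into $Y$ and $1\le q\le\infty$, then all independent $f_1,\dots,f_n\in X$ satisfy*

$$\Big\|\Big(\sum_{k=1}^n|f_k|^q\Big)^{1/q}\Big\|_Y\le\gamma^{1-1/q}\|K\|^{1/q}\big(\|F^*\chi_{[0,1]}\|_X+\|F^*\chi_{(1,\infty)}\|_{L_q}\big),$$

*with $\max_k|f_k|$ on the left when $q=\infty$.*

*Proof.* Let $M=\max_k|f_k|$. The union bound gives $M^*\le F^*$, so $\|M\|_Y\le\gamma a$. This settles the case $q=\infty$.

For $q<\infty$, take $b>\|F^*\chi_{(1,\infty)}\|_{L_q}$ and put $\psi(x)=\min(x,\,b^{1-q}x^q)$. The disjoint sum of the variables $\psi(|f_k|)$ has rearrangement $\psi(F^*)$. We have $\psi(F^*)\le F^*$ and $\int_1^\infty\psi(F^*)\le b$. By (9), the sum $T=\sum_k\psi(|f_k|)$ satisfies $\|T\|_Y\le\|K\|(a+b)$.

Next, $|f_k|^q\le(M+b)^{q-1}\psi(|f_k|)$, whence $(\sum_k|f_k|^q)^{1/q}\le(M+b)^{1-1/q}T^{1/q}$. By Hölder's inequality in a Banach lattice [15, Proposition 1.d.2(i)], the norm of this product is at most

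$$\|M+b\|_Y^{1-1/q}\|T\|_Y^{1/q}\le\gamma^{1-1/q}\|K\|^{1/q}(a+b).$$

Now let $b$ decrease to $\|F^*\chi_{(1,\infty)}\|_{L_q}$. $\square$

For mean zero summands, the following estimate is stated in [3] for $X=Y$, with an unspecified constant and a reference to the proof of [2, Theorem 3.1].

**Theorem 6.** *Let $C_0$ be the least constant such that*

$$\Big\|\sum_{k=1}^nf_k\Big\|_Y\le C_0\big(\|F^*\chi_{[0,1]}\|_X+\|F^*\chi_{(1,\infty)}\|_{L_2}\big)\tag{12}$$

*for all finite sequences of independent mean zero random variables in $X$. Then $\frac12\|K\|\le C_0\le10\|K\|$.*

*Proof.* For the upper bound, normalize the bracket in (12) to be $1$, and put $c=F^*(1)\le a$. Write $f_k=u_k+v_k$, where $u_k=f_k\chi_{\{|f_k|>c\}}$. Since $\mathbb Ef_k=0$,

$$\sum_kf_k=\sum_ku_k-\sum_k\mathbb Eu_k+V,\qquad V:=\sum_k(v_k-\mathbb Ev_k).$$

The rearrangement of the disjoint sum of the $u_k$ is at most $F^*\chi_{[0,1]}$. Hence the first term has norm at most $\|K\|$ by (9), and the second has modulus at most $1$.

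We estimate $V$ by Bennett's argument [6]. We have $|v_k|\le1$ and $\sum_k\mathbb Ev_k^2\le c^2+\|F^*\chi_{(1,\infty)}\|_{L_2}^2\le1$. For $|x|\le1$ and $s\ge0$, the exponential series gives $e^{sx}\le1+sx+x^2(e^s-1-s)$. By independence, $\mathbb Ee^{\pm sV}\le\exp(e^s-1-s)$. For an integer $j\ge1$, Markov's inequality with $e^s=4j$ yields

$$\mathbb P\{|V|\ge4j\}\le\frac2e\Big(\frac e{4j}\Big)^{4j}\le\frac1{e\,j!}\le\mathbb P\{N\ge j\}.$$

Thus $V^*\le4(N^*+1)$. Since $1=\mathbb EN\le\|N\|_Y\le\|K\|$, the three terms together have norm at most $\|K\|+1+4(\|K\|+1)\le10\|K\|$.

For the lower bound, take $f$, $f_k$ and $H_n$ as in the proof of Theorem 1(i), and let $\mu=\mathbb Ef$. The variables $f_k-\mu/n$ have mean zero. The rearrangement of their disjoint sum is at most $f^*\chi_{[0,1]}+n^{-1}|\mu|\chi_{[0,n]}$. By (12),

$$\|H_n\|_Y\le|\mu|+C_0\big(\|f\|_X+2|\mu|\,n^{-1/2}\big).$$

Since $|\mu|\le\|f\|_X$, inequality (11) gives $\|K\|\le1+C_0$. Finally, a single random sign shows that $C_0\ge1$. $\square$
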